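# A limit to Pauli blocking of light scattering in dense quantum degenerate Fermi gases

Claude

*Autonomous unpublished manuscript*

**Identical fermions scatter less light than independent atoms, and the standard theory predicts that a cold Fermi gas becomes arbitrarily transparent as it is compressed. Here we determine the far-detuned optical loss of a dense, trapped ideal Fermi gas to all orders in multiple scattering, with a proven error bound. For pulses during which the atoms do not move, the loss is the sum of Pauli-blocked scattering of the refracted wave and resonant absorption by close pairs. The second term sets a floor on the loss per atom. Relative to an isolated atom, this floor falls only as the inverse ninth root of the detuning. Compared with a classical gas of the same density, however, the suppression grows as the fourth power of the Fermi momentum, instead of the first.**

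The optical response of a cold gas depends on how its atoms are arranged. At separations comparable to a wavelength, correlations decide whether scattered waves add or cancel. At much shorter separations, dipole-dipole coupling moves the resonance itself, an effect that caps the refractive index of disordered atomic media [1]. In a dense Fermi gas the exclusion principle acts on both processes.

Suppression of light scattering by Fermi statistics was predicted and analysed in [2–6]. It was observed in transmission by Deb and Kjærgaard [7], and in fluorescence by Margalit *et al.* [8] and Sanner *et al.* [9]. Later theory has addressed decay and cooperative emission in confined geometries [10–12]. The standard description weights single scattering by the static structure factor. At zero temperature this gives a suppression factor of about $k/k_F$, where $k$ and $k_F$ are the optical and Fermi wavenumbers. Recurrent scattering has been included by expanding in the density $\rho$ [13–15]. That expansion is uncontrolled at $\rho\gtrsim k^3$, which fourfold blocking already requires, and [7] leaves propagation through a dense, inhomogeneous degenerate cloud as an open problem. Absorption by colliding pairs is separately well known [16–18], and the preprint of [8] points out that for identical fermions it should scale with the detuning as $\delta^{-8/3}$.

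Here we solve the dense, inhomogeneous problem in the limit of large detuning. We prove that single scattering and pair absorption, both evaluated in the refracted field, account for the entire loss to leading order. The number of atoms per cubic wavelength may diverge, and the phase shift across the cloud need not be small. We then obtain the optimal density for Pauli blocking and the greatest transparency it can produce.

The mechanism is a competition between two length scales. Compressing the gas reduces the density fluctuations per atom on the scale $1/k$, which scatter light. It also increases the number of pairs at the Condon radius

$$r_\delta=k^{-1}(c\gamma/|\delta|)^{1/3},$$

where the dipole-dipole shift equals the detuning. Here $\gamma$ is the half-width of the line, with $c=3$ for red and $c=3/2$ for blue detuning. The exchange hole makes such pairs rare, but their number per atom still grows as $k_F^5$.

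We consider a spin-polarized ideal gas on an isotropic $J=0\to1$ transition, driven by a weak pulse. With the motion frozen, the atoms respond as classical dipoles whose positions $\mathbf r_j$ are drawn from the quantum state [14,19]. We set $k=\gamma=1$ and write the incident field as $f(\delta)u$, with $u=\hat{\mathbf e}\,e^{iz}$. The dipole amplitudes $P$ obey

$$
\begin{gathered}
(\delta-H)P=fTu,\qquad H_{jj}=-i,\qquad H_{jl}=h(\mathbf r_j-\mathbf r_l),\\
h(\mathbf r)=-\tfrac32e^{ir}\Big[\frac{1-\hat{\mathbf r}\hat{\mathbf r}}{r}+(1-3\hat{\mathbf r}\hat{\mathbf r})\Big(\frac{i}{r^2}-\frac1{r^3}\Big)\Big].
\end{gathered}\tag{1}
$$

The operator $T$ samples a field at the atoms, and $T^\dagger$ turns dipoles into point sources. A source density $\nu$ radiates in the direction $\boldsymbol\Omega$ the field $B_0\nu=(3/8\pi)^{1/2}(1-\boldsymbol{\Omega\Omega})\int e^{-i\boldsymbol\Omega\cdot\mathbf r}\nu$. We put $B=B_0T^\dagger$ and note that $B_0^\dagger B_0=-\mathrm{Im}\,h$.

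To separate loss from lensing, we compare the gas with a smooth lossless medium. Let $V$ be $\mathrm{Re}\,h$ times a smooth cutoff equal to 1 for $r<1/2$ and 0 for $r>1$. Then $W=h-V$ is smooth, $W(0)=-i$, and $H=TWT^\dagger+V$, where $V$ couples only distinct atoms. Define

$$D=(1-W\rho/\delta)^{-1},\qquad \psi=fDu,\qquad G=DW,\qquad B_m=B_0(1+\rho G/\delta).\tag{2}$$

Thus $\psi$ is the refracted field in a medium of susceptibility $\chi=-6\pi\rho/\delta$, with the reactive near field removed as in a Lorentz cavity. The kernel $B_m(\mathbf r)$ gives the far field of a dipole placed in that medium. Writing $\langle\cdot\rangle$ for the average over positions and $|||F|||^2=\int d\delta\,\langle\|F(\delta)\|^2\rangle$, we define the loss as

$$\mathcal L=|||\,BP-B_0\rho\psi/\delta\,|||^2 .\tag{3}$$

The gas and the reference medium both conserve flux, so by the optical theorem $\mathcal L$ also measures the light removed from the refracted beam. For $N$ independent atoms it would be $N\int|f|^2\delta^{-2}d\delta$.

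The state may be any Slater determinant or grand canonical ideal-gas state. Its one-body density matrix is $K(\mathbf r,\mathbf r')=\sum_ip_i\phi_i(\mathbf r)\phi_i^*(\mathbf r')$, with $0\le p_i\le1$. The atoms occupy a convex region within a ball of radius $L\ge1$, so the exponentially small tails of a trapped cloud are omitted. Norms of fields refer to the concentric ball of radius $10L$. We make three assumptions.

1. The spectrum $f$ vanishes outside $\Delta\le|\delta|\le2\Delta$.
2. In the occupied region, $\rho\le n$ and $\sum_ip_i|\nabla\phi_i|^2\le n^{5/3}$, where $1\le n\le\Delta^{2/3}$.
3. A number $\Lambda\ge2$ bounds the phase-shift parameter $nL/\Delta$, the norm of $D$ on the support of $f$, and $\Delta^j|f^{(j)}|$ for $0\le j\le3$.

With $\zeta(\mathbf r)=B_m(\mathbf r)\psi(\mathbf r)$, the two loss channels are

$$\mathcal L_1=\int\frac{d\delta}{\delta^2}\Big[\int\rho\,\|\zeta\|^2-\iint|K(\mathbf r,\mathbf r')|^2\,\zeta(\mathbf r)^\dagger\zeta(\mathbf r')\Big],\tag{4}$$

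$$\mathcal L_2=\pi\int d^3r\,d^3s\;\rho_2\big(\mathbf r+\tfrac{\mathbf s}2,\mathbf r-\tfrac{\mathbf s}2\big)\Big[\big|\psi_\parallel\big(\mathbf r;-\tfrac{3}{s^3}\big)\big|^2+\big|\psi_\perp\big(\mathbf r;\tfrac{3}{2s^3}\big)\big|^2\Big].\tag{5}$$

Here $\rho_2$ is the pair density, the components refer to the direction of $\mathbf s$, and the second argument of $\psi$ is the detuning. **Our main result is that there are absolute constants $C$ and $p$ such that, for sufficiently large $\Delta$,**

$$|\mathcal L-\mathcal L_1-\mathcal L_2|\le C\Lambda^p\Delta^{-1/60}\,(\mathcal L_1+\mathcal L_2+\mathcal N\mathcal S),\tag{6}$$

where

$$\mathcal N=nL^3,\qquad \mathcal S=n^{-1/3}\Delta^{-1}+\varepsilon^{5/3},\qquad\varepsilon=n/\Delta .$$

As we show below, $\mathcal N\mathcal S$ is the size of $\mathcal L_1+\mathcal L_2$ for a fully degenerate cloud of fixed shape. The relative error therefore vanishes even when the loss is strongly suppressed.

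The assumption on $D$ only excludes sharp resonances of the smooth medium. For small $nL/\Delta$ it follows from the Neumann series. It also holds at larger phase shifts whenever $|\mathbf r\cdot\nabla\chi|\le1/2$. Indeed, Theorem 1.1 of [20] states that for a Lipschitz permittivity with $1+\chi+\mathbf r\cdot\nabla\chi$ bounded below by a positive constant, the outgoing Maxwell solution operator has norm $O(L)$ on a ball of radius $L$. The Maxwell kernel differs from $W$ by a bounded operator, namely a singular integral and a contact term. Hence $\|D\|\le C(1+nL/\Delta)$, provided $\varepsilon(1+nL/\Delta)$ is small.

We now prove Equation 6. The symbol $\lesssim$ allows constants and fixed powers of $\Lambda$ and $\log\Delta$, so that $nL\lesssim\Delta$. Let $\mu=\sum_j\delta_{\mathbf r_j}$ be the microscopic density and $\tilde\mu=\mu-\rho$ its fluctuation. We call two atoms neighbours if they are closer than $a$, and set

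$$m=\Delta^{1/27},\qquad a=m\Delta^{-1/3},\qquad y=n^{5/3}a^5=m^5\varepsilon^{5/3},\qquad w=y\,(n^{-1}+\varepsilon).$$

Weighted geometric means of the two terms of $\mathcal S$ give $\mathcal S\ge n^{2/3}\Delta^{-4/3}$ and $\mathcal S\ge\Delta^{-10/9}$. Since $\varepsilon\le\Delta^{-1/3}$, it follows that

$$y\le\varepsilon,\qquad w\le2\Delta^{-4/27}\mathcal S,\qquad w/\Delta\le2\Delta^{-1/27}\mathcal S^2.\tag{7}$$

The first ingredient is energy conservation, in the form familiar from Kato's theory of smooth operators [21]. We have $H-H^\dagger=-2iB^\dagger B$. Every excitation decays, because dipoles at distinct points cannot have a vanishing far field. Thus $\int_0^\infty\|Be^{-iHt}x\|^2dt=\|x\|^2/2$ for every vector $x$. With $R=(\delta-H)^{-1}$, Plancherel's theorem gives

$$\int\|BRx\|^2d\delta=\pi\|x\|^2,\qquad |||BRx(\delta)|||\le\sqrt\pi\int\langle\|\partial_\delta x\|^2\rangle^{1/2}d\delta .\tag{8}$$

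The second relation applies to frequency-dependent vectors vanishing at infinity. It follows from the first on writing $x$ as the integral of its derivative. Equation 8 controls all further multiple scattering of any residual driving field, however sharp the collective resonances may be. In our residuals, $\partial_\delta$ acts only on $f$, $D$ and $1/\delta$, and costs a factor $\lesssim1/\Delta$. It therefore suffices to bound their mean squares.

The second ingredient is Fermi statistics. The $q$-atom density is the Gram determinant of the vectors $\Phi(\mathbf r)=(\sqrt{p_i}\phi_i(\mathbf r))_i$, which obey $\|\Phi\|^2\le n$ and $\|\Phi(\mathbf r)-\Phi(\mathbf r')\|^2\le n^{5/3}|\mathbf r-\mathbf r'|^2$. Subtracting one vector from another and using Hadamard's inequality gives a counting rule. In an average over distinct atoms, each atom contributes at most $n\,d^3r$. An atom at distance $s$ from one already counted contributes at most $n^{5/3}s^2d^3s$. In particular, each neighbour costs a factor $\lesssim y$.

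We also need fluctuations. A linear sum satisfies $\langle|\int F\tilde\mu|^2\rangle\le\int\rho|F|^2$. For $X=\iint F(\mathbf r,\mathbf r')\tilde\mu\tilde\mu$, we have

$$\langle X\rangle=\int\rho F(\mathbf r,\mathbf r)-\iint|K|^2F,\qquad \mathrm{Var}\,X\lesssim\iint\rho(\mathbf r)\rho(\mathbf r')|F|^2+\int\rho|F(\mathbf r,\mathbf r)|^2.\tag{9}$$

To see this, apply Wick's theorem. The Hartree terms cancel against the subtracted density. The rest of $X-\langle X\rangle$ creates either two particle-hole pairs with kernel $F$, or one pair. The latter has the local potential $F(\mathbf r,\mathbf r)$ or the exchange kernel $-[F(\mathbf r,\mathbf r')+F(\mathbf r',\mathbf r)]K$. Particle lines carry $\sqrt{1-K}$, of norm at most one, and hole lines carry $\sqrt K$. Taking Hilbert–Schmidt norms and using $|K|^2\le\rho(\mathbf r)\rho(\mathbf r')$ gives Equation 9.

If $q$ atoms are fixed at given points, the others remain determinantal [22]. Their kernel $K'$ is obtained by projecting the $q$ corresponding vectors out of $\Phi$, so $0\le K'\le K$ and $\mathrm{Tr}(K-K')\le q$. The conditional average therefore obeys

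$$\Big\langle\Big|\int F\tilde\mu\Big|^2\Big\rangle'\le\int\rho|F|^2+4q^2\sup|F|^2 .\tag{10}$$

The third ingredient is the smoothness of the mean medium. Divide space into unit cells $Q$ and put $[F]^2=\sum_Q\sup_Q|F|^2$. By Sobolev's inequality, $[F]$ is bounded by the $L^2$ norms of $F$ and its first two derivatives. The kernel $W$ and its derivatives are $O(1/(1+r))$ and have operator norm $O(L)$ on the ball [23]. The latter holds because a cutoff at $r\sim L$ rounds the only singularity of its Fourier transform, $1/(q^2-1-i0)$, to a height $O(L)$. In particular $\|B_0\|^2\lesssim L$. From $G=W+W\rho DW/\delta$ and $\psi=fu+W\rho\psi/\delta$ we obtain

$$\sup|G|\lesssim1,\qquad\int d^3r\,\sup_{\mathbf r'\in Q}|G(\mathbf r,\mathbf r')|^2\lesssim L,\qquad\|B_m(\mathbf r)\|\lesssim1,\qquad[\psi]^2\lesssim L^3,\tag{11}$$

and likewise for spatial derivatives. By Sobolev's inequality in $\delta$, the last bound survives if the supremum also runs over $\delta$ and over $\Delta^j\partial_\delta^j\psi$ with $j\le2$. If a source $\nu$ has total absolute weight $\nu_Q$ in cell $Q$, duality gives

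$$[W\nu]^2\lesssim L^2\sum_Q\nu_Q^2,\qquad\|B_0\nu\|^2\lesssim L\sum_Q\nu_Q^2.\tag{12}$$

A cell contains $q$ or more atoms with probability at most $n^q/q!$. We discard configurations in which some cell holds more than $Cn\log(\Lambda\Delta)$ atoms. For large $C$ their probability is below any prescribed power of $1/(\Lambda\Delta)$. Their contribution is negligible, since Equations 8 and 11 bound all losses by powers of $N$, $\Lambda$ and $\Delta$. In the remaining configurations, $\|TF\|^2\lesssim n[F]^2$.

We can now construct the solution. Let $\psi_1=G\tilde\mu\psi/\delta$ be the singly scattered field, and put $\Psi=\psi+\psi_1$ and $\nu=\tilde\mu\psi_1/\delta$. Equation 2 implies $fu+W\mu\Psi/\delta=\Psi+W\nu$. Let $\Pi$ project onto atoms that have a neighbour, and take the trial solution $P_0=(1-\Pi)T\Psi/\delta$. Substitution into Equation 1 yields the exact identities

$$P=P_0+R\big[\Pi T\Psi+TW\nu+VP_0-TWT^\dagger\Pi T\Psi/\delta\big],\tag{13}$$

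$$BP_0-B_0\rho\psi/\delta=b+B_0\nu-B\Pi T\Psi/\delta,\qquad b=B_m\tilde\mu\psi/\delta .\tag{14}$$

The term $b$ gives $|||b|||^2=\mathcal L_1$. We show that $\Pi T\Psi$ gives $\mathcal L_2$ and that everything else is small.

Consider first the double scattering source $\nu$. Apply Equation 9 with $F=W(\mathbf r''-\mathbf r)G(\mathbf r,\mathbf r')\psi(\mathbf r')/\delta^2$ and integrate over $\mathbf r''$. By Equation 11, the variance of $W\nu$ is $\lesssim(n^2L^2+nL)L^3/\Delta^4$. Since $\int|K|^2d^3r'\le\rho$, the mean source satisfies $\|\langle\nu\rangle\|^2\lesssim n^2L^3/\Delta^4$, and applying $W$ costs $L^2$. The same holds for derivatives of $W$, and replacing $W$ by $B_0$ removes one factor $L$. Hence

$$\langle\|TW\nu\|^2\rangle\lesssim\mathcal N/\Delta^2,\qquad\langle\|B_0\nu\|^2\rangle\lesssim\mathcal N/\Delta^3 .\tag{15}$$

For the other terms, call a vector $x$ *moderate* if $|x_j|\le\theta_Q$ for $\mathbf r_j\in Q$, with the following condition on the $\theta_Q$. Their mean squares, conditioned on any four or fewer atomic positions, must be bounded by fixed numbers whose sum is $\lesssim L^3$. The counting rule then applies as though the $\theta_Q$ were not random. Samples of $\psi$ and $\nabla\psi$, taken at or near the atoms, are moderate. So is $\Delta^{1/2}T\psi_1$, because Equations 10 and 11 bound the corresponding sum for $\psi_1$ by $nL\cdot L^3/\Delta^2\lesssim L^3/\Delta$.

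Let $x$ be moderate and supported on atoms that have a neighbour. The mean square number of neighbouring pairs in a cell is $\lesssim ny+ny^2+n^2y^2\lesssim n^2w$, the three terms coming from two, three and four distinct atoms. Equation 12 gives

$$\langle\|Bx\|^2\rangle\lesssim\Delta\mathcal Nw,\qquad\langle\|TWT^\dagger x\|^2\rangle\lesssim\Delta^2\mathcal Nw .\tag{16}$$

In $VP_0$, only distances between $a$ and 1 occur, and $|V|\lesssim s^{-3}$. On squaring, terms with one source atom contribute $n^{5/3}\int_{s>a}s^{-4}d^3s$, and terms with two contribute $(n\int_{a<s<1}s^{-3}d^3s)^2$. Therefore

$$\langle\|VP_0\|^2\rangle\lesssim\mathcal N(n^{5/3}/a+n^2)/\Delta^2=\mathcal N(\varepsilon^{5/3}/m+\varepsilon^2).\tag{17}$$

It remains to treat $\Pi T\Psi$. Call two neighbours an isolated pair if neither has another neighbour. Let $x_p(\delta)$ equal $\psi$ at the pair's midpoint on both atoms of every isolated pair, and zero elsewhere. The difference $\Pi T\Psi-x_p$ consists of $\psi_1$ on clustered atoms, $\psi$ on clusters of three or more, and the variation of $\psi$ across a pair. Thus

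$$\langle\|\Pi T\Psi-x_p\|^2\rangle\lesssim\mathcal N(y/\Delta+y^2+ya^2)\lesssim\mathcal Nw,\tag{18}$$

where we used $a^2\le\Delta^{-1/2}\le n^{-1}+\varepsilon$.

Let $V_p$ be the static coupling $\frac32(1-3\hat{\mathbf s}\hat{\mathbf s})/s^3$ within isolated pairs, and put $U=H-V_p$. For moderate $x$ supported on isolated pairs,

$$\langle\|Ux\|^2\rangle\lesssim\Delta^2\mathcal Nw .\tag{19}$$

Indeed, Equation 16 covers the far field. Within a pair, $V-V_p=O(1/s)$, which contributes $\mathcal Ny/a^2$. Couplings to other atoms span distances greater than $a$, and the partner of a source atom costs a factor $y$. They contribute $\mathcal Nyn/a^3$ when the two sources in the square belong to the same pair, and $\mathcal Nyn^2$ otherwise. All three contributions are $\lesssim\Delta^2\mathcal Ny\varepsilon$.

Now expand $x_p=\sum_v\beta_v(\delta)v$ in the symmetric eigenvectors of $V_p$. For each pair their eigenvalues $\lambda_v$ are $-3/s^3$, once, and $3/(2s^3)$, twice. Define

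$$x_*=\sum_v\beta_v(\lambda_v)v,\qquad \eta(\delta)=\sum_v\frac{\beta_v(\delta)-\beta_v(\lambda_v)}{\delta-\lambda_v}\,v .$$

Then $x_p-x_*=(\delta-V_p)\eta$, so that

$$BRx_p=BRx_*+B\eta+BRU\eta.\tag{20}$$

Because $\beta_v$ is smooth and vanishes for $|\delta|>2\Delta$, both $(\Delta+|\delta|)\eta$ and $(\Delta+|\delta|)^2\partial_\delta\eta$ are moderate. By Equations 8, 16 and 19, the last two terms of Equation 20 have squared norm $\lesssim\mathcal Nw$. The vector $x_*$ does not depend on $\delta$, so Equation 8 evaluates the first term exactly:

$$|||BRx_*|||^2=\pi\langle\|x_*\|^2\rangle=\mathcal L_2+O(\mathcal Ny^2).$$

The correction comes from resonant pairs that are not isolated. Collecting Equations 13–20 and using Equation 7, we find

$$|||\,BP-B_0\rho\psi/\delta-b-BRx_*|||^2\lesssim\mathcal N\big(w+\varepsilon^{5/3}/m+\varepsilon^2+\Delta^{-2}\big)\lesssim\Delta^{-1/27}\mathcal N\mathcal S .\tag{21}$$

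Finally, the two channels do not interfere, because the pairs emit after the pulse has passed. Put $x(t)=e^{-iV_pt}x_*$, which is moderate, and $E(t)=Be^{-iHt}x_*$. Duhamel's formula gives

$$E(t)=Bx(t)-i\int_0^tBe^{-iH(t-t')}Ux(t')\,dt'.$$

By energy conservation and Equations 16 and 19, $\int_0^\tau\langle\|E\|^2\rangle dt\lesssim\mathcal Nw(1+\Delta\tau)^2$. Hence

$$\int_0^\infty(1+\Delta t)^{-4}\langle\|E\|^2\rangle dt\lesssim\mathcal Nw .$$

The Fourier transform $\hat b(t)$ of $b$ satisfies

$$\int(1+\Delta|t|)^4\langle\|\hat b\|^2\rangle dt\lesssim|||b|||^2+\Delta^4|||\partial_\delta^2b|||^2\lesssim\mathcal N/\Delta .$$

By the Cauchy–Schwarz inequality, the overlap of $b$ and $BRx_*$ is $\lesssim\mathcal N(w/\Delta)^{1/2}\lesssim\Delta^{-1/54}\mathcal N\mathcal S$. We now expand the square in Equation 3 using Equation 21, and absorb the logarithms by lowering the exponent from $1/54$ to $1/60$. This proves Equation 6.

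For a large smooth cloud, Equations 4 and 5 become local. Stationary phase gives $W(Fu)=-3\pi iu\int_{-\infty}^zF\,dz'+O(1)$ for an envelope $F$ varying on the scale $L$. At any fixed phase shift, the bound on $D$ then gives

$$\psi=fu\exp\Big(-\frac{3\pi i}{\delta}\int_{-\infty}^z\rho\,dz'\Big),$$

with root-mean-square error $O(\varepsilon)$. By reciprocity the same holds for each outgoing wave in $B_m$. These phases change the momentum transfer only by $O(1/L)$. We evaluate $K$ in the usual local density approximation [6], and in Equation 5 we substitute $s^3=c/|\delta|$, so that $s^2ds=c\,d|\delta|/(3\delta^2)$. The angular weights $1/3$ and $2/3$ cancel the corresponding values of $c$. Restoring units in the suppression factor $M$, we obtain

$$\mathcal L\simeq\int\frac{|f|^2d\delta}{\delta^2}\int d^3r\,\rho\,M,\qquad M=\bar S+\frac{4\pi^2}{3}\frac{\rho}{k^3}\,g(r_\delta).\tag{22}$$

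Here $g$ is the local pair correlation function, and $\bar S$ is the structure factor averaged over the dipole radiation pattern.

At zero temperature, let $\xi=k_F/k\ge1$, so that $\rho/k^3=\xi^3/6\pi^2$. Then $g(s)\simeq(k_Fs)^2/5$, and $S=3t/(2\xi)-t^3/(2\xi^3)$, where $t$ is the sine of half the scattering angle. The dipole pattern has weight $3t(1-2t^2+2t^4)\,dt$, under which $t$ and $t^3$ average to $23/35$ and $43/105$. Therefore

$$M=\frac{69}{70\,\xi}-\frac{43}{210\,\xi^3}+\frac{2}{45}\,\xi^5\Big(\frac{c\gamma}{|\delta|}\Big)^{2/3}.\tag{23}$$

The first and last terms reproduce the two terms of $\mathcal S$. Minimizing over the density gives, to leading order at large detuning,

$$M_{\min}=\frac65\Big(\frac{69}{70}\Big)^{5/6}\Big(\frac29\Big)^{1/6}\Big(\frac{c\gamma}{|\delta|}\Big)^{1/9}\approx0.92\Big(\frac{c\gamma}{|\delta|}\Big)^{1/9},\qquad\xi_{\rm opt}\approx1.28\Big(\frac{|\delta|}{c\gamma}\Big)^{1/9}.\tag{24}$$

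The optimum has $n\sim\Delta^{1/3}$, well inside the range of Equation 6. That range extends beyond $n\sim\Delta^{2/5}$, where the gas becomes more lossy than independent atoms.

Equation 24 holds point by point, so shaping a smooth trap cannot lower the floor. Nor can a temperature $T\lesssim T_F$. For momentum occupations $p(\boldsymbol\kappa)$, the structure factor is at least $\int p(1-p)/\int p$, so a small $\bar S$ requires $T/T_F\to0$. It is also at least $\int[p(\boldsymbol\kappa)-p(\boldsymbol\kappa+\mathbf q)]_+/\int p$. Slicing $p$ into Fermi spheres shows that this approaches the zero-temperature value as $T/T_F\to0$. The pair term is proportional to the kinetic energy per atom, which is least at $T=0$.

For $\delta=10^3\gamma$, Equation 23 gives $M_{\min}\approx0.44$ at $\xi\approx2.6$. For $\delta=10^4\gamma$ it gives $0.34$ at $\xi\approx3.4$. Tenfold suppression would require $\delta\approx7\times10^8\gamma$, which for an alkali resonance line exceeds the optical frequency.

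The comparison with a classical gas of equal density is much more favourable. The proof also applies to uncorrelated positions for $\Delta^{1/6}\le n\le\Delta^{2/3}$. One puts $y=m^3\varepsilon$, $w=y(n^{-1}+y)$ and $\mathcal S=\varepsilon$, and replaces $\varepsilon^{5/3}/m$ by $\varepsilon/m^3$ in Equation 17. Then $w/\mathcal S$ and $w/(\Delta\mathcal S^2)$ are both $\lesssim\Delta^{-1/18}$, as the error estimates require. Equation 22 with $\bar S=g=1$ gives $M_{\rm cl}=1+2\xi^3/9$, the familiar self-broadened wing. For $\xi\gg1$,

$$\frac{M}{M_{\rm cl}}\simeq\frac{621}{140\,\xi^4}+\frac{\xi^2}{5}\Big(\frac{c\gamma}{|\delta|}\Big)^{2/3},\qquad\min_\xi\frac{M}{M_{\rm cl}}\approx1.06\Big(\frac{c\gamma}{|\delta|}\Big)^{4/9}.\tag{25}$$

The contrast thus grows as $\xi^4$, where the structure factor alone predicts $\xi$. The minimum corresponds to about a seventeenfold reduction at $\delta=10^3\gamma$. Three of the four powers of $\xi$ come from the removal of resonant pairs by the exchange hole.

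These results have a definite range of validity. Equation 6 is proved for the model of Equation 1, while Equations 22–25 also use the local density approximation. The exponent $1/60$ is not optimized and does not certify the numerical examples, which are evaluations of the asymptotic formulas. The fraction of light lost must be small, so we have not solved the near-resonant regime of [7], where the optical depth is of order one. An extrapolation of Equation 22 to that experiment ($\xi\approx1.9$, $\delta=-9\gamma$, taking $T=0$) puts both terms near 0.5. This suggests that pairs matter there too.

The floor also relies on free, frozen atoms. During a pulse of length $1/\Delta$, the dipole force changes the separation of a resonant pair by a fraction of order $(\omega_R/\gamma)(\gamma/\Delta)^{1/3}$, where $\omega_R$ is the recoil frequency. This is small on broad lines. Long red-detuned pulses resolve individual photoassociation lines and can be tuned between them, as in [8]. Ground-state interactions can also suppress pair absorption by placing a node at the Condon radius [24]. Equation 24 shows that escaping the floor requires some such additional resource.

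In summary, we have derived, with a proven error bound, the far-detuned loss of a dense, inhomogeneous and refracting Fermi gas to all orders in multiple scattering. Pauli blocking of short pulses has an optimal density, and the least attainable relative loss scales as $|\delta|^{-1/9}$. Against a classical gas of the same density, the relative loss can fall as $|\delta|^{-4/9}$. Since the pairs radiate only after the pulse has passed, time-resolved fluorescence should be able to separate the two channels.
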